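\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\VCSP}{\mathrm{VCSP}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\heading}[1]{\medskip\noindent\underline{\textbf{#1}}}

\begin{document}
\title{The Easiest NP-Complete Constraint Satisfaction Problem\\
over an Arbitrary Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{constant variable reduction} between two constraint satisfaction
problems (CSPs) runs in polynomial time and adds only a bounded number of
variables. For each finite domain $D$, Jonsson, Lagerkvist and Roy found a
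relation $S_D$ such that $\CSP(S_D)$ is NP-complete and has such a reduction
to every NP-complete CSP over $D$ whose language contains all unary
relations. They left open whether the condition on the language can be
dropped. We prove that it can: $\CSP(S_D)$ reduces, with no additional
variables, to \emph{every} NP-complete CSP over $D$, and even to every NP-hard
valued CSP over $D$. We then determine how easy this problem is. For $|D|=k$,
its instances with $n$ variables are interreducible with instances of
1-in-3-SAT with $(1+O(1/k))\,n/k^3$ clauses, and this rate is optimal unless
$\mathrm{P}=\mathrm{NP}$. Hence the easiest problem becomes strictly easier
with each added domain element. We also show that bounding the degree of the
variables by $B$ costs a factor of $1+O(1/B)$, which is tight. None of the
results assumes the exponential-time hypothesis, and they are unaffected by
its recent refutation.
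\end{abstract}

\section{Introduction}

A finite set $\Gamma$ of relations over a finite domain $D$ gives rise to the
\emph{constraint satisfaction problem} $\CSP(\Gamma)$, which asks whether
variables can be given values in $D$ so that a list of constraints from
$\Gamma$ holds. Bulatov~\cite{bulatov} and Zhuk~\cite{zhuk} proved that each
such problem is in P or NP-complete, and that the \emph{polymorphisms} of
$\Gamma$ decide which. The reductions between the hard problems may greatly
increase the number $n$ of variables, so they say little about running times.
A finer comparison is given by \emph{constant variable reductions}
(CV-reductions), which take polynomial time and add $O(1)$ variables. In
particular, such reductions respect the quantity
\[
{\sf T}(\Gamma)=\inf\{c \mid \CSP(\Gamma)\text{ can be solved in time }2^{cn}\}.
\]
An NP-complete problem is called \emph{easiest} in a class if it is
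CV-reducible to all NP-complete members of the class.

Jonsson, Lagerkvist, Nordh and Zanuttini~\cite{jlnz} found an easiest Boolean
CSP by means of partial polymorphisms and Post's lattice. For an arbitrary
finite domain $D$, Jonsson, Lagerkvist and Roy~\cite{jlr} introduced the
relation $S_D$ with three tuples whose columns list all of $D^3$. Their main
theorem states that ${\sf T}(\{S_D\})\le{\sf T}(\Gamma)$, and its proof gives a
CV-reduction, whenever $\CSP(\Gamma)$ is NP-complete and $\Gamma$ is
\emph{ultraconservative}, i.e., contains every unary relation. This
requirement excludes, for instance, graph colouring. They proposed the
extension to all languages as an open problem, which was unresolved even when
the unary relations are primitive positive definable. They also solved
$\CSP(S_D)$ in time $2^{O(n/|D|)}$ and deduced from the \emph{exponential-time
hypothesis} (ETH)~\cite{ip} that its complexity keeps falling as $D$ grows. The
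journal version~\cite{jlr21} has stronger results for $|D|=3$, but we know of
no progress on the open problem for general domains. See Couceiro et
al.~\cite{survey} for a survey.

The meaning of such statements has recently changed. In October 2026, OpenAI
\cite{openai} and Anthropic announced refutations of the ETH, which solve
satisfiability for every fixed clause width in time
$2^{O(n\log\log n/\sqrt{\log n})}$; see~\cite{mit} for an account. These
algorithms give ${\sf T}(\Gamma)=0$ for every $\Gamma$. Inequalities between
values of ${\sf T}$ then carry no information, and neither do separations that
assume the ETH. Reductions keep their force, since a reduction that adds no
variables transfers every running time, exponential or not. We therefore state
our results as reductions, and our separations assume only
$\mathrm{P}\ne\mathrm{NP}$.

After the preliminaries in Section~\ref{sec:prelim}, we solve the open problem
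in Section~\ref{sec:easiest}. We prove that $\CSP(S_D)$ reduces to every
NP-complete $\CSP(\Gamma)$ over $D$ without any increase in the number of
variables (Theorem~\ref{thm:main}). In Section~\ref{sec:domain} we study the
role of $k=|D|$. Every NP-complete CSP over $D$ can simulate 1-in-3-SAT with
$k^2(k-1)$ variables per clause, while $\CSP(S_D)$ needs at least $k(k-1)^2$
unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:rate}). This replaces the
factor $1/k$ in the algorithm of~\cite{jlr} by the optimal order $1/k^3$. It
also shows that $\CSP(S_D)$ is strictly easier than every NP-complete CSP over
a smaller domain. The cubic rate is not caused by the large arity of $S_D$,
since it is attained up to a constant factor by binary relations. In
Section~\ref{sec:ext} we extend the main theorem to instances of bounded
degree and to valued CSPs.

The obstacle to be overcome is that the proof in~\cite{jlr} looks for a copy of
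the 1-in-3 relation inside $\Gamma$, using unary constraints to cut away
unwanted tuples. In general there is no such copy (Example~\ref{ex:noext}). We
use instead the long-code reduction of Barto, Bul\'in, Krokhin and
Opr\v{s}al~\cite{bbko}, in which each clause is represented by the table of a
ternary polymorphism. This reduction is normally regarded as wasteful, since a
table has $k^3$ entries. The new ingredient is a counting argument
(Lemma~\ref{lem:compress}) showing that an instance of $\CSP(S_D)$ has already
paid for all of these entries: it is equivalent to a 1-in-3 formula whose
long-code encoding has at most as many variables as the instance itself. The
argument is inspired by the saturated relations of~\cite{jlr} and by the count
of their three-valued columns made there.

\section{Preliminaries}\label{sec:prelim}

\heading{Relations and constraint languages.}
We write $[r]=\{1,\dots,r\}$, and $a_i$ for the $i$th entry of a tuple $a$.
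Throughout, $D$ is a finite set with $k\ge2$ elements. A \emph{constraint
language} is a finite set of relations over $D$. The relation $S_D$ has one
argument for each $a\in D^3$, and it consists of the three tuples
$(a_i)_{a\in D^3}$ for $i\in[3]$. Its tuples are thus the tables of the three
ternary projections. We write $S_k$ when only the size of $D$ matters.

\heading{The constraint satisfaction problem.}
For a language $\Gamma$, the problem $\CSP(\Gamma)$ is the following.

\smallskip\noindent
\textsc{Instance:} A finite set $V$ of variables and a set of constraints
$R(x_1,\dots,x_r)$ with $R\in\Gamma$ and $x_1,\dots,x_r\in V$.

\noindent
\textsc{Question:} Is there a map $s:V\to D$ with $(s(x_1),\dots,s(x_r))\in R$
for all these constraints?

\smallskip\noindent
We write $\CSP(R)$ for $\CSP(\{R\})$. The problem $\CSP(S_D)$ is
NP-complete~\cite{jlr}. We view each of its constraints as a map $c:D^3\to V$,
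which is satisfied by $s$ exactly when $s\circ c$ is a projection. The
restriction of $\CSP(\Gamma)$ to instances where each variable occurs in at
most $B$ constraints is denoted $\CSP(\Gamma)$-$B$.

\heading{Polymorphisms and minors.}
An operation on $D$ is a \emph{polymorphism} of $\Gamma$ if each relation of
$\Gamma$ is closed under applying it coordinatewise. The polymorphisms form a
\emph{clone} $\Pol(\Gamma)$, i.e., a set of operations that contains the
projections and is closed under composition. The \emph{indicator instance of
order $r$}~\cite{jcg} has variable set $D^r$. It contains the constraint
$R(a^1,\dots,a^q)$ whenever $R\in\Gamma$ and $(a^1_i,\dots,a^q_i)\in R$ for all
$i\in[r]$. Its solutions are precisely the $r$-ary polymorphisms.

A language is a \emph{core} if its unary polymorphisms are bijections. Every
language can be restricted to a subset of its domain so that it becomes a core
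and no instance changes its answer.

For an $r$-ary operation $f$ and a map $\rho:[r]\to[q]$, the \emph{minor}
$f^\rho$ is given by
$f^\rho(x_1,\dots,x_q)=f(x_{\rho(1)},\dots,x_{\rho(r)})$.

\begin{definition}
A \emph{selector} of a clone $\mathcal C$ is a map $\xi$ that assigns to every
$r$-ary $f\in\mathcal C$ an index $\xi(f)\in[r]$ such that
$\xi(f^\rho)=\rho(\xi(f))$ for all $\rho:[r]\to[q]$.
\end{definition}

This is a short name for a minion homomorphism from $\mathcal C$ to the
projections. We use the dichotomy theorem in the form due to Barto, Opr\v{s}al
and Pinsker.

\begin{theorem}[\cite{bop,bulatov,zhuk}]\label{thm:dich}
If $\Pol(\Gamma)$ has no selector, then $\CSP(\Gamma)$ is in P.
\end{theorem}

\heading{Size-preserving reductions.}
All reductions are polynomial-time many-one reductions, and running times are
stated up to polynomial factors. An \emph{LV-reduction with parameter $d$}
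maps instances with $n$ variables to instances with at most $dn+O(1)$
variables. A \emph{CV-reduction} is one with parameter $1$. Parameters multiply
under composition.

If $\CSP(\Gamma)$ is NP-complete, it has a no-instance. Identifying all its
variables gives a no-instance with one variable and at most $|\Gamma|$
constraints. Whenever one of our reductions happens to decide its input, it
outputs either this instance or the empty instance.

\section{The Easiest NP-Complete CSP}\label{sec:easiest}

The proof in~\cite{jlr} begins by defining, from $\Gamma$, a relation that has
$\{(b,a,a),(a,b,a),(a,a,b)\}$ as a projection for some $a\ne b$. We first note
that this step fails in general, even for cores with constants.

\begin{example}\label{ex:noext}
Let $D=\{0,1,2\}$. Let $\Gamma$ consist of the three unary singleton relations
and the ternary relation stating that exactly one argument is nonzero. Then
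$\CSP(\Gamma)$ is NP-complete. Put $f(0,y)=0$, $f(1,0)=2$, $f(2,0)=1$, and
$f(x,y)=\max(x,y)$ for $x,y\ne0$. Since $f$ is idempotent, and $f(x,y)=0$ if
and only if $x=0$, we have $f\in\Pol(\Gamma)$. For any $a\neq b$, applying $f$
to $(b,a,a)$ and $(a,b,a)$ gives a tuple outside
$\{(b,a,a),(a,b,a),(a,a,b)\}$. So this relation has no primitive positive
definition over $\Gamma$.
\end{example}

Our reduction passes through a Boolean problem, which we introduce in
Section~\ref{sec:systems}. In Section~\ref{sec:compress} we reduce $\CSP(S_D)$
to it, and in Section~\ref{sec:encode} we reduce it to $\CSP(\Gamma)$.

\subsection{1-in-3 Systems}\label{sec:systems}

A \emph{literal} is a Boolean variable or its negation, and a \emph{term} is a
literal or one of the constants $0,1$. We use the conventions $\neg\neg y=y$,
$\neg0=1$ and $\neg1=0$. A \emph{substitution} is a map from terms to terms
that fixes the constants and commutes with negation.

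\begin{definition}
A \emph{system} is a finite collection of \emph{equations} $\ell=\ell'$ and
\emph{clauses} $\cl{\ell_1,\ell_2,\ell_3}$ over terms. A clause holds if
exactly one of its three entries is true. A \emph{formula} is a nonempty system
without equations in which each clause consists of literals on three distinct
variables, and no two clauses consist of the same literals. For a formula
$\Phi$ with $m=m(\Phi)$ clauses, in which $v=v(\Phi)$ variables occur, let
\[
N_k(\Phi)=k+k(k-1)\,v+k(k-1)(k-2)\,m .
\]
\end{definition}

By \emph{1-in-3-SAT} we mean the satisfiability problem for systems without
equations, which is NP-complete~\cite{schaefer}. The next lemma collects some
elementary simplifications. The removal of linearly dependent clauses is taken
from Jansen and Pieterse~\cite{jp}.

\begin{lemma}\label{lem:simplify}
Given a system $\Sigma$, one can in polynomial time either decide its
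satisfiability, or compute an equisatisfiable formula $\Phi$ and a substitution
$\sigma$ such that
\begin{enumerate}
\item $\sigma(\ell)$ and $\sigma(\ell')$ are the same term for each equation
$\ell=\ell'$ of $\Sigma$,
\item each clause of $\Phi$ is the image under $\sigma$ of a clause of
$\Sigma$, and
\item $m(\Phi)\le v(\Phi)\le 2m(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first apply two rules for as long as possible. The first rule treats an
equation. If its sides are identical we delete it, and if they are
complementary we reject. Otherwise one side contains a variable $y$ that does
not occur in the other. We then solve for $y$, substitute the result
everywhere, and delete the equation.

The second rule treats a clause with a constant or a repeated variable. Up to
the order of its entries, such a clause has one of the following forms, and we
replace it by the equivalent equations shown:
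\[
\begin{array}{ll@{\qquad\qquad}ll}
\cl{1,\ell,\ell'}: & \ell=0,\ \ell'=0; & \cl{0,\ell,\ell'}: & \ell=\neg\ell';\\
\cl{\ell,\ell,\ell'}: & \ell=0,\ \ell'=1; & \cl{\ell,\neg\ell,\ell'}: & \ell'=0.
\end{array}
\]
Both rules preserve satisfiability. Both decrease the number of equations plus
three times the number of clauses, so the process takes polynomial time. Let
$\sigma$ be the composition of the substitutions made. Then (1) and (2) hold,
no equations remain, and each clause consists of literals on three distinct
variables.

From now on we only delete clauses. Read each clause as the linear equation
$\ell_1+\ell_2+\ell_3=1$ over $\mathbb Q$, with $\neg y=1-y$, and reject if
these equations are inconsistent. Call a variable \emph{private} if it occurs
in only one clause. Repeatedly delete a clause whose equation is a linear
combination of the others, or which has two private variables. Satisfiability
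is preserved, in the second case because the two private variables can satisfy
the clause whatever the value of its third entry.

If no clause remains, we accept. Otherwise the remaining equations are
consistent and linearly independent, so the clauses form a formula with
$m\le v$. It has $p\le m$ private variables. Counting occurrences gives
$3m\ge p+2(v-p)$, and hence $v\le2m$.
\end{proof}

\subsection{Compressing Instances of $\CSP(S_D)$}\label{sec:compress}

The following lemma is the key step. It shows that each variable and each
clause that survives the simplification accounts for many variables of the
original instance.

\begin{lemma}\label{lem:compress}
Given an instance $I$ of $\CSP(S_D)$ with $n$ variables, one can in polynomial
time either decide $I$ or compute an equisatisfiable formula $\Phi$ with
$m(\Phi)\le v(\Phi)\le2m(\Phi)$ and $N_k(\Phi)\le n$.
\end{lemma}

\begin{proof}
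We construct a system $\Sigma$. For each constraint $c:D^3\to V$ of $I$,
introduce three Boolean variables and the clause
$\cl{p_{c,1},p_{c,2},p_{c,3}}$. For $a\in D^3$ and $d\in D$, let
$J=\{i\in[3]\mid a_i=d\}$ and define the term
\[
[c,a,d]=
\begin{cases}
0 & \text{if } J=\emptyset,\\
p_{c,i} & \text{if } J=\{i\},\\
\neg p_{c,i} & \text{if } J=[3]\setminus\{i\},\\
1 & \text{if } J=[3].
\end{cases}
\]
If the clause of $c$ holds with $p_{c,i}$ true, then $[c,a,d]$ is true if and
only if $a_i=d$. Whenever $c(a)=c'(a')$, where possibly $c=c'$, add the
equations $[c,a,d]=[c',a',d]$ for all $d\in D$.

A solution of $\Sigma$ is thus a choice of an index $i(c)\in[3]$ for each
constraint $c$ such that $c(a)=c'(a')$ implies $a_{i(c)}=a'_{i(c')}$. This says
exactly that $s(c(a))=a_{i(c)}$ is a well-defined assignment. So $\Sigma$ is
satisfiable if and only if $I$ is.

Apply Lemma~\ref{lem:simplify}, and suppose that it returns $\Phi$ and
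$\sigma$. For a variable $x=c(a)$ of $I$, define the \emph{profile} of $x$ to be
the map
\[
d\longmapsto\sigma([c,a,d])
\]
from $D$ to terms. By Lemma~\ref{lem:simplify}(1), the profile depends only on
$x$ and not on the occurrence $(c,a)$. It therefore suffices to exhibit
$N_k(\Phi)$ distinct profiles. By Lemma~\ref{lem:simplify}(2), for each clause
$K=\cl{\ell_1,\ell_2,\ell_3}$ of $\Phi$ we can fix a constraint $c_K$ with
$\sigma(p_{c_K,i})=\ell_i$ for $i\in[3]$. We describe a profile by listing its
values other than the constant $0$.

\smallskip\noindent
\emph{One value.} Take any clause $K$. For $d\in D$, the profile of
$c_K(d,d,d)$ is $d\mapsto1$. This gives $k$ profiles.

\smallskip\noindent
\emph{Two values.} Let $y$ be a variable of $\Phi$, and let $d,e\in D$ be
distinct. Choose $K$ and $i$ with $\ell_i\in\{y,\neg y\}$. If $\ell_i=y$, let
$a$ have $d$ in position $i$ and $e$ elsewhere. If $\ell_i=\neg y$, let $a$ have
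$e$ in position $i$ and $d$ elsewhere. In both cases the profile of $c_K(a)$ is
$d\mapsto y$, $e\mapsto\neg y$. It determines $(y,d,e)$, so we obtain
$k(k-1)v(\Phi)$ profiles.

\smallskip\noindent
\emph{Three values.} Let $K$ be a clause and let $a$ have three distinct
entries. The profile of $c_K(a)$ is $a_1\mapsto\ell_1$, $a_2\mapsto\ell_2$,
$a_3\mapsto\ell_3$. It determines $K$, because no other clause has the same
literals. It then determines $a$, because the $\ell_i$ are distinct. We obtain
$k(k-1)(k-2)m(\Phi)$ profiles.

\smallskip
Profiles from different cases are different, so $n\ge N_k(\Phi)$.
\end{proof}

\subsection{Encoding Formulas in an Arbitrary Language}\label{sec:encode}

We now give the long-code construction of~\cite{bbko}, arranged so that it
uses one variable for each profile counted above. For a formula $\Phi$, let
$W$ consist of the following $N_k(\Phi)$ variables:
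\begin{itemize}
\item $z_d$ for each $d\in D$;
\item $y_{d,e}$ for each variable $y$ of $\Phi$ and all distinct $d,e\in D$;
\item $K_a$ for each clause $K$ and each $a\in D^3$ with three distinct entries.
\end{itemize}
Put $y_{d,d}=z_d$ and $(\neg y)_{d,e}=y_{e,d}$, so that $\ell_{d,e}$ is defined
for every literal $\ell$ and all $d,e\in D$. For a clause
$K=\cl{\ell_1,\ell_2,\ell_3}$, define $w_K:D^3\to W$ by
\[
w_K(d,e,e)=(\ell_1)_{d,e},\qquad
w_K(e,d,e)=(\ell_2)_{d,e},\qquad
w_K(e,e,d)=(\ell_3)_{d,e},
\]
and by $w_K(a)=K_a$ if the entries of $a$ are distinct. The three displayed
rules overlap only for $d=e$, where they all give $z_d$.

\begin{lemma}\label{lem:code}
Let $\Phi$ be a formula, and let $\mathcal C$ be a clone on $D$ with a selector.
\begin{enumerate}
\item If $\Phi$ is satisfiable, there is $s:W\to D$ such that $s(z_d)=d$ for all
$d$ and every $s\circ w_K$ is a projection.
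\item If there is $s:W\to D$ such that every $s\circ w_K$ belongs to
$\mathcal C$, then $\Phi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix a solution of $\Phi$ and put $s(z_d)=d$. Let $s(y_{d,e})$ be $d$ if
$y$ is true and $e$ otherwise. Then, for every literal $\ell$, the value
$s(\ell_{d,e})$ is $d$ if $\ell$ is true and $e$ otherwise. If $\ell_i$ is the
true literal of $K$, put $s(K_a)=a_i$. Now $s\circ w_K$ is the $i$th
projection.

For (2), let $\xi$ be a selector and put $f_K=s\circ w_K$. For each literal
$\ell$, define the binary operation $g_\ell(d,e)=s(\ell_{d,e})$. Let
$\rho_i:[3]\to[2]$ send $i$ to $1$ and the other two indices to $2$, and let
$\tau$ be the transposition of $[2]$. By construction,
\[
g_{\neg\ell}=g_\ell^{\,\tau},\qquad\text{and}\qquad
g_{\ell_i}=f_K^{\rho_i}\quad\text{for } K=\cl{\ell_1,\ell_2,\ell_3}.
\]
Each variable occurs in a clause, so every $g_\ell$ belongs to $\mathcal C$.
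Declare $\ell$ to be true if $\xi(g_\ell)=1$. By the first identity, exactly one
of $\ell$ and $\neg\ell$ is true, so this is a truth assignment. By the second,
$\xi(g_{\ell_i})=\rho_i(\xi(f_K))$, which equals $1$ exactly for $i=\xi(f_K)$.
Hence every clause holds.
\end{proof}

\begin{lemma}\label{lem:encode}
Let $\CSP(\Gamma)$ be NP-complete, where $\Gamma$ is a language over $D$. Given
a formula $\Phi$, one can in polynomial time compute an equisatisfiable
instance of $\CSP(\Gamma)$ with at most $N_k(\Phi)$ variables.
\end{lemma}

\begin{proof}
If $\mathrm{P}=\mathrm{NP}$, we can decide $\Phi$. Otherwise $\Pol(\Gamma)$ has
a selector by Theorem~\ref{thm:dich}. Take $W$ as the set of variables. For
each clause $K$, add a copy of the indicator instance of order $3$ in which
each $a\in D^3$ is renamed $w_K(a)$. A map $s$ is a solution if and only if
$s\circ w_K\in\Pol(\Gamma)$ for all $K$. Since projections are polymorphisms,
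Lemma~\ref{lem:code} applies in both directions.
\end{proof}

The two constructions fit together to give our main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any constraint language over a finite domain $D$ such that
$\CSP(\Gamma)$ is NP-complete. Then there is a reduction from $\CSP(S_D)$ to
$\CSP(\Gamma)$ that does not increase the number of variables.
\end{theorem}

\begin{proof}
Given an instance with $n$ variables, Lemma~\ref{lem:compress} either decides
it or returns an equisatisfiable formula $\Phi$ with $N_k(\Phi)\le n$. In the
latter case apply Lemma~\ref{lem:encode}.
\end{proof}

Thus, for any nondecreasing function $t$, an algorithm with running time $t(n)$
for a single NP-complete CSP over $D$ yields one for $\CSP(S_D)$. The choice
$t(n)=2^{cn}$ gives the inequality of~\cite{jlr} for all NP-complete
$\CSP(\Gamma)$.

\section{Dependence on the Size of the Domain}\label{sec:domain}

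We now ask how easy the easiest problem is. Our lower bounds rest on the
familiar observation that a hard problem cannot be shrunk repeatedly; compare
Chen, Flum and M\"uller~\cite{cfm}.

\begin{lemma}\label{lem:shrink}
If an NP-complete $\CSP(\Gamma)$ has an LV-reduction to itself with parameter
$d<1$, then $\mathrm{P}=\mathrm{NP}$.
\end{lemma}

\begin{proof}
There is a constant $n_0$ such that the reduction strictly decreases the number
of variables whenever it exceeds $n_0$. Starting from $n$ variables, we reach
at most $n_0$ variables in at most $n$ rounds, and finish by exhaustive search.
Since $\Gamma$ is finite and the constraints form a set, each intermediate
instance has size polynomial in $n$ once its variables are renamed. The total
time is therefore polynomial.
\end{proof}

\begin{theorem}\label{thm:rate}
Let $|D|=k\ge2$.
\begin{enumerate}
\item For every NP-complete $\CSP(\Gamma)$ over $D$, 1-in-3-SAT with $m$ clauses
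reduces to $\CSP(\Gamma)$ with at most $k^2(k-1)m+k$ variables.
\item $\CSP(S_D)$ with $n$ variables reduces to 1-in-3-SAT with at most
$n/(k(k-1)^2)+1$ clauses.
\item Unless $\mathrm{P}=\mathrm{NP}$, no reduction from 1-in-3-SAT to
$\CSP(S_D)$ uses $dm+O(1)$ variables with $d<k(k-1)^2$, and no reduction in the
other direction uses $dn+O(1)$ clauses with $d<1/(k^2(k-1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
A formula with $m\le v\le2m$ satisfies
\[
k(k-1)^2\,m\ \le\ N_k(\Phi)-k\ \le\ k^2(k-1)\,m .
\]
Part (1) follows from the upper bound and Lemmas~\ref{lem:simplify}
and~\ref{lem:encode}. Part (2) follows from the lower bound and
Lemma~\ref{lem:compress}; an input that has been decided is mapped to the empty
system or to $\cl{0,0,0}$. A reduction as in (3), composed with (2) or (1)
respectively, would reduce $\CSP(S_D)$ to itself with parameter less than $1$.
Now apply Lemma~\ref{lem:shrink}.
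\end{proof}

In particular, if 1-in-3-SAT with $m$ clauses is solvable in time $t(m)$, with
$t$ nondecreasing, then $\CSP(S_D)$ is solvable in time $t(n/(k(k-1)^2)+1)$.
Already the trivial bound $t(m)=3^m$ improves the exponent in the algorithm
of~\cite{jlr} by a factor of order $k^2$. We can also compare two domains
directly.

\begin{theorem}\label{thm:domains}
Let $k,l\ge2$, and put
\[
q_1=\frac{l(l-1)^2}{k(k-1)^2},\qquad q_2=\frac{l^2(l-1)}{k^2(k-1)} .
\]
Then $\CSP(S_k)$ has an LV-reduction with parameter $\max(q_1,q_2)$ to every
NP-complete CSP over an $l$-element domain. Unless $\mathrm{P}=\mathrm{NP}$, it
has no LV-reduction to $\CSP(S_l)$ with parameter less than $\min(q_1,q_2)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:compress} over $k$ elements and then
Lemma~\ref{lem:encode} over $l$ elements. With $r=v(\Phi)/m(\Phi)\in[1,2]$ we
have
\[
\frac{N_l(\Phi)-l}{N_k(\Phi)-k}=\frac{l(l-1)(r+l-2)}{k(k-1)(r+k-2)} .
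\]
The right-hand side is monotone on $[1,2]$, with values $q_1$ and $q_2$ at the
endpoints. This proves the first claim. With $k$ and $l$ exchanged, it reduces
$\CSP(S_l)$ to $\CSP(S_k)$ with parameter $1/\min(q_1,q_2)$. The second claim
now follows from Lemma~\ref{lem:shrink}.
\end{proof}

The best parameter from $\CSP(S_k)$ to $\CSP(S_l)$ is therefore
$(l/k)^3(1+O(1/\min(k,l)))$, unless $\mathrm{P}=\mathrm{NP}$. We obtain a strict
hierarchy that does not depend on the ETH.

\begin{corollary}\label{cor:strict}
Assume that $\mathrm{P}\ne\mathrm{NP}$, and let $\CSP(\Gamma)$ be NP-complete
over a domain with $l<k$ elements. Then $\CSP(S_k)$ is CV-reducible to
$\CSP(\Gamma)$, but not conversely. In particular, the problems
$\CSP(S_2),\CSP(S_3),\dots$ form a strictly descending chain, and there is no
easiest problem among all NP-complete finite-domain CSPs.
\end{corollary}

\begin{proof}
Here $q_1,q_2<1$. A CV-reduction in the converse direction would contradict
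Lemma~\ref{lem:shrink}.
\end{proof}

One might suspect that the cubic rate only reflects the fact that $S_D$ has
arity $k^3$. The next theorem, proved in Appendix~\ref{app:binary}, shows that
binary relations come within an absolute constant factor of $S_D$.

\begin{theorem}\label{thm:binary}
For $|D|=k\ge3$ there is a language $\Gamma_D$ of binary relations such that
$\CSP(\Gamma_D)$ is NP-complete and has an LV-reduction to $\CSP(S_D)$ with
parameter $6k/(k-2)$. Unless $\mathrm{P}=\mathrm{NP}$, no reduction from
1-in-3-SAT to $\CSP(\Gamma_D)$ uses $dm+O(1)$ variables with $d<\binom k3$.
\end{theorem}

\section{Degree-Bounded and Valued CSPs}\label{sec:ext}

We give two extensions of Theorem~\ref{thm:main}, with proofs in
Appendix~\ref{app:ext}. The first concerns bounded degree. It is known that
$\CSP(\Gamma)$-$B$ remains NP-complete for large $B$; see Jonsson, Krokhin and
Nordh~\cite{jkn}. A reduction with linearly many variables is given
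in~\cite{jlr} for languages in which equality has an equality-free primitive
positive definition. For finite domains we need no such condition, and the
parameter tends to $1$ at the best possible rate.

\begin{theorem}\label{thm:degree}
Let $\CSP(\Gamma)$ be NP-complete over $D$. There are constants $B_0$ and
$\gamma$ such that, for all $B\ge B_0$, $\CSP(S_D)$ has an LV-reduction to
$\CSP(\Gamma)$-$B$ with parameter $1+\gamma/B$. Unless
$\mathrm{P}=\mathrm{NP}$, every LV-reduction from $\CSP(S_D)$ to
$\CSP(S_D)$-$B$ has parameter at least $1+1/(k^3B)$.
\end{theorem}

The \emph{satisfiability hypothesis} of Stearns and Hunt~\cite{sh} says that
CNF formulas of length $L$ cannot be decided in time $O(2^{L^{1-\varepsilon}})$
for any $\varepsilon>0$. Such formulas reduce to 1-in-3-SAT with $O(L)$
clauses. Under this hypothesis, Theorems~\ref{thm:rate} and~\ref{thm:degree}
therefore exclude time $O(2^{n^{1-\varepsilon}})$ for $\CSP(\Gamma)$-$B_0$. The
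Boolean case without a degree bound appears in~\cite{mit}.

The second extension concerns optimisation. A \emph{valued language} $\Gamma$
is a finite set of cost functions $\phi:D^r\to\mathbb Q\cup\{\infty\}$. An
instance of $\VCSP(\Gamma)$ consists of a sum of expressions
$\phi(x_1,\dots,x_r)$ with $\phi\in\Gamma$, repetitions allowed, and a rational
threshold. The question is whether some assignment has cost at most the
threshold. Ordinary CSPs are the case of costs in $\{0,\infty\}$. An easiest
problem was previously known among Boolean languages with finite
costs~\cite{jlsu}.

\begin{theorem}\label{thm:valued}
Let $\Gamma$ be a valued language over $D$ such that $\VCSP(\Gamma)$ is NP-hard.
Then there is a reduction from $\CSP(S_D)$ to $\VCSP(\Gamma)$ that does not
increase the number of variables.
\end{theorem}

\section{Concluding Remarks and Future Research}

We have shown that $\CSP(S_D)$ is an easiest problem among all NP-complete CSPs
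and NP-hard valued CSPs over $D$, and that it is 1-in-3-SAT in a form that
spends about $|D|^3$ variables on each clause. Some questions remain.

\smallskip\noindent
\textbf{Exact constants and small arity.}
The gap between $k(k-1)^2$ and $k^2(k-1)$ in Theorem~\ref{thm:rate} comes only
from the range $[1,2]$ for the ratio of variables to clauses. Can it be closed?
Can a binary language be CV-equivalent to $S_D$, and is the cubic rate attained
by a single undirected graph?

\smallskip\noindent
\textbf{Promise problems.}
The proof of Lemma~\ref{lem:code} uses minors but no other compositions, which
suits the promise CSPs of~\cite{bbko}. However, many NP-hard promise problems
have no selector. Does $\CSP(S_D)$ still have a CV-reduction to them when $D$
is the domain of the stricter structure?

\appendix

\section{Additional Proofs for Section~\ref{sec:domain}}\label{app:binary}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
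Assume that $0,1\in D$, and let $L=\binom k3$. List the three-element subsets
of $D$ as $T_j=\{t_{j,1},t_{j,2},t_{j,3}\}$ for $j\in[L]$. Let $\Gamma_D$
consist of
\begin{align*}
E_j&=\{(t_{j,i},t_{j+1,i})\mid i\in[3]\}\qquad(1\le j<L),\\
P&=\{(t_{L,1},t_{L,2}),\,(t_{L,2},t_{L,3}),\,(t_{L,3},t_{L,1})\},\\
Q&=\{(t_{1,1},1),\,(t_{1,2},0),\,(t_{1,3},0)\}.
\end{align*}
Following $E_1,\dots,E_{L-1}$, then $P$, and then $E_{L-1},\dots,E_1$ backwards
defines the graph $P'$ of a cyclic permutation of $T_1$. Hence
\[
\exists x_1,x_2,x_3\,.\ P'(x_1,x_2)\wedge P'(x_2,x_3)\wedge
Q(x_1,y_1)\wedge Q(x_2,y_2)\wedge Q(x_3,y_3)
\]
defines the Boolean 1-in-3 relation, and $\CSP(\Gamma_D)$ is
NP-complete~\cite{schaefer}.

We now reduce an instance with $n$ variables to a system with at most $n/L$
clauses. Discard variables that occur in no constraint. By arc consistency,
compute sets $D_x$ that contain the value of $x$ in every solution, and such
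that $R\cap(D_x\times D_y)$ projects onto $D_x$ and $D_y$ for each constraint
$R(x,y)$. Reject if some $D_x$ is empty. We have $|D_x|\le3$. Call $x$
\emph{full} if $|D_x|=3$. Then $D_x=T_j$ for a unique $j$, the \emph{type} of
$x$. Call the constraints $E_j(x,y)$ and $P(x,y)$ \emph{links}. A link induces a
bijection $\beta:D_x\to D_y$, so either both of its ends are full or neither
is. A \emph{block} is a connected component of the full variables under links.

Introduce a Boolean variable $[x,d]$ for each $d\in D_x$, and put $[x,d]=0$ for
$d\notin D_x$. Require that exactly one $[x,d]$ is true for each $x$. This is a
clause if $x$ is full, and an equation otherwise. Express a link by the
equations $[x,d]=[y,\beta(d)]$ for $d\in D_x$, and a constraint $Q(x,y)$ by
$[x,t_{1,1}]=[y,1]$. The resulting system is equisatisfiable with the instance.
The equations make all clauses of a block equivalent, so we keep one clause per
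block.

Consider a block $X$ with fewer than $L$ variables. Linked variables have types
that differ by at most one, so the types in $X$ form a proper subinterval of
$[L]$. There are two cases.

\smallskip\noindent
\emph{Case 1: no variable of $X$ has type $1$.} The second argument of a
$Q$-constraint is never full, so no $Q$-constraint meets $X$. Thus $X$ is a
connected component of the instance. We solve it by trying the three values of
one variable, and then reject or remove it.

\smallskip\noindent
\emph{Case 2: no variable of $X$ has type $L$.} Then $X$ has no $P$-link. For
$i\in[3]$, let $Y_i$ be the set of Boolean variables $[x,t_{j,i}]$, where
$x\in X$ and $j$ is the type of $x$. The links of $X$ say only that each $Y_i$
has a common value, and $Y_2$ and $Y_3$ occur in no other equation. We may
therefore delete the clause of $X$. Indeed, a solution of the rest can be
repaired by giving $Y_2$ the negation of the value of $Y_1$, and giving $Y_3$
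the value $0$.

\smallskip
At most $n/L$ clauses remain, and Lemma~\ref{lem:simplify} removes the
equations without adding clauses. By Theorem~\ref{thm:rate}(1) we obtain an
instance of $\CSP(S_D)$ with at most
\[
k^2(k-1)\,\frac nL+k=\frac{6k}{k-2}\,n+k
\]
variables. Finally, a reduction from 1-in-3-SAT with $dm+O(1)$ variables would
reduce $\CSP(\Gamma_D)$ to itself with parameter $d/L$. By
Lemma~\ref{lem:shrink}, $d\ge L$ unless $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\section{Additional Proofs for Section~\ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Taking $B_0\ge|\Gamma|$ covers all inputs that we can decide, so we may assume
that $\mathrm{P}\ne\mathrm{NP}$. Restrict $\Gamma$ to a core over
$E\subseteq D$, and let $h=|E|$. Then $2\le h\le k$, and the polymorphism clone
of the core has a selector by Theorem~\ref{thm:dich}. It suffices to construct
an instance over the core. Fix an integer $b\ge1$. Constants in the
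$O$-notation below depend only on $\Gamma$.

Let $\Phi$ be the formula given by Lemma~\ref{lem:compress}, so that
$m(\Phi)\le v(\Phi)\le N_k(\Phi)\le n$. Replace each variable with $q$
occurrences by $\lceil q/b\rceil$ copies with at most $b$ occurrences each. Join
consecutive copies $y',y''$ by the clauses $\cl{y',u,u'}$ and $\cl{y'',u,u'}$,
where $u,u'$ are fresh. These two clauses can be satisfied exactly when
$y'=y''$. There are at most $3n/b$ such joins. We get an equisatisfiable formula
$\Phi'$ in which each variable occurs in at most $b+2$ clauses, with
$m(\Phi')\le7n$ and
\[
N_h(\Phi')\le N_k(\Phi')\le n+O(n/b).
\]

Encode $\Phi'$ over $E$ as in Lemma~\ref{lem:encode}, with one change. Split the
clauses into $\lceil m(\Phi')/b\rceil$ groups of size at most $b$, and let the
$j$th group use its own copies $z_{j,d}$ of the variables $z_d$. We tie the
copies together with a standard gadget for cores. For consecutive groups
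$j,j+1$ and each $d\in E$, introduce fresh variables $r_e$ for
$e\in E\setminus\{d\}$, and add two copies of the indicator instance of order
$1$. In both copies $e$ is renamed $r_e$, while $d$ is renamed $z_{j,d}$ in one
and $z_{j+1,d}$ in the other.

In any solution, these two copies describe unary polymorphisms that agree
outside $d$. Both are bijections, so they also agree at $d$. All copies of
$z_d$ therefore have the same value, and Lemma~\ref{lem:code}(2) shows that
$\Phi'$ is satisfiable. Conversely, the assignment of Lemma~\ref{lem:code}(1)
extends to a solution by $z_{j,d}\mapsto d$ and $r_e\mapsto e$.

The instance has $n+O(n/b)+O(1)$ variables, and each of them lies in at most
$b+2$ copies of indicator instances. Let $g$ bound the number of constraints in
the indicator instances of orders $1$ and $3$. The degree is then at most
$g(b+2)$. For $B\ge6g$, the choice $b=\lfloor B/g\rfloor-2\ge B/(2g)$ proves the
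first claim.

For the second claim, let $\varepsilon=1/(k^3B)$ and fix $d\in D$. Consider an
instance of $\CSP(S_D)$-$B$, and let $n$ be the number of variables left after
discarding the unused ones. There are at least $n/k^3$ constraints, so at least
$\varepsilon n$ distinct variables occur in position $(d,d,d)$. They all take
the value $d$ in every solution, and we may identify them. This reduces
$\CSP(S_D)$-$B$ to $\CSP(S_D)$ with parameter $1-\varepsilon$. By
Lemma~\ref{lem:shrink}, a reduction in the other direction has parameter at
least $1/(1-\varepsilon)>1+\varepsilon$, unless $\mathrm{P}=\mathrm{NP}$.
\end{proof}

For Theorem~\ref{thm:valued} we need some known facts about a valued language
$\Gamma$. Let $\Pol(\Gamma)$ be the clone of polymorphisms of the relations
$\{x\mid\phi(x)<\infty\}$ for $\phi\in\Gamma$. Write $I(s)$ for the cost of an
assignment $s$ in a sum $I$, and call $s$ \emph{optimal} if this cost is finite
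and minimum.
\begin{enumerate}
\item[(F1)] The \emph{support} $\supp(\Gamma)$ is a subclone of $\Pol(\Gamma)$.
An operation in $\Pol(\Gamma)$ belongs to it if and only if it preserves the set
of optimal assignments of every sum over $\Gamma$~\cite[Section~2.2]{tz}.
\item[(F2)] Call $\Gamma$ a \emph{core} if all unary members of $\supp(\Gamma)$
are bijections. Every $\Gamma$ can be restricted to a subset of its domain so
that it becomes a core and the minimum of every sum is
unchanged~\cite[Section~2.3]{tz}.
\item[(F3)] If $\Gamma$ is a core and $\supp(\Gamma)$ has no selector, which is
to say that it contains a Taylor operation~\cite{bop}, then $\VCSP(\Gamma)$ is
in P~\cite{bulatov,kkr,ko,zhuk}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:valued}]
An input that has been decided is mapped to the empty sum with threshold $0$ or
$-1$. So we may assume that $\mathrm{P}\ne\mathrm{NP}$. By (F2) and (F3), we may
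also assume that $\Gamma$ is a core over some $E\subseteq D$ with
$h=|E|\geq2$, and that $\supp(\Gamma)$ has a selector. We construct two fixed
sums on the variable set $E^3$, whose assignments are the ternary operations on
$E$.

Let $J_0$ be the sum of all expressions $\phi(a^1,\dots,a^r)$ with
$\phi\in\Gamma$ such that $\phi(a^1_i,\dots,a^r_i)<\infty$ for each $i\in[3]$.
Then $J_0(f)<\infty$ if and only if $f\in\Pol(\Gamma)$. Let $\alpha$ be the
minimum of $J_0$, and let $\beta$ be its largest value on a projection. Both are
finite.

Let $f\in\Pol(\Gamma)\setminus\supp(\Gamma)$ be ternary. By (F1), some sum $I$
has optimal assignments $s_1,s_2,s_3$ such that $f(s_1,s_2,s_3)$ is not
optimal. Rename each variable $x$ of $I$ as $(s_1(x),s_2(x),s_3(x))$. The
resulting sum $I_f$ satisfies $I_f(g)=I(g(s_1,s_2,s_3))$ for every ternary $g$.
So the three projections are optimal for $I_f$, and $f$ is not. Let $J_1$ be the
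sum of all these $I_f$. The projections attain its minimum $\mu$, and there is
a rational $\delta>0$ with $J_1(f)\ge\mu+\delta$ for every ternary
$f\in\Pol(\Gamma)\setminus\supp(\Gamma)$.

Given an instance of $\CSP(S_D)$ with $n$ variables, let $\Phi$ be the formula
from Lemma~\ref{lem:compress}. Put $m=m(\Phi)$ and
$M=\lfloor m(\beta-\alpha)/\delta\rfloor+1$. Construct $W$ and the maps $w_K$
over $E$, and note that $|W|=N_h(\Phi)\le N_k(\Phi)\le n$. We output the sum on
$W$ whose cost is
\[
\sum_K\bigl(J_0(s\circ w_K)+M\cdot J_1(s\circ w_K)\bigr),
\]
with threshold $m\beta+mM\mu$. Multiplication by $M=O(m)$ is realised by
repetition, so the construction takes polynomial time.

If $\Phi$ is satisfiable, the assignment of Lemma~\ref{lem:code}(1) meets the
threshold. Conversely, suppose that $s$ meets it. The cost is finite, so every
$s\circ w_K$ belongs to $\Pol(\Gamma)$. If one of them lay outside
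$\supp(\Gamma)$, the cost would be at least
\[
m\alpha+mM\mu+M\delta>m\beta+mM\mu .
\]
Hence all of them belong to $\supp(\Gamma)$, and $\Phi$ is satisfiable by
Lemma~\ref{lem:code}(2).
\end{proof}

\end{document}
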